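\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\tilde O}

\title{Approximate Statistical Discrepancy of Rectangles\\ below the Quadratic Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m$ red and blue points in $\R^d$, we seek an axis-aligned box whose fractions $r$ and $b$ of the two colors maximize $\phi(r,b)$ up to additive error $\eps$. In the plane, Matheny and Phillips achieved time $O(m+\eps^{-2}\log\log\frac1\eps)$ for $\phi=|r-b|$ and $O(m+\eps^{-2.5})$ for convex scan statistics, with a conditional lower bound of exponent $2$. We show that for each $d\ge2$ there is $c_d>0$ such that, after a near-linear sampling step, \emph{every} convex Lipschitz $\phi$ can be maximized in $O(\eps^{-(d-c_d)})$ time. In the plane this is truly subquadratic. We also find the exact maximum-weight box for weights $\pm1$ in $O(m^{d-c_d})$ expected time. The proof reduces box scanning to counting hypercliques, for which faster algorithms were recently found.
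\end{abstract}

\section{Introduction}

Let $X=R\cup B$ consist of $m$ red and blue points in $\R^d$, where $d\ge2$ is constant. An axis-aligned box $A$ holds a fraction $\mu_R(A)$ of the red points and $\mu_B(A)$ of the blue points, and receives the score $\Phi(A)=\phi(\mu_R(A),\mu_B(A))$. The task is to find a box $\hat A_\eps$ with $\Phi(\hat A_\eps)\ge\max_A\Phi(A)-\eps$. We assume that $\phi$ is $\tau$-Lipschitz on $[0,1]^2$ for a constant $\tau$.

The \emph{linear} case $\phi=|r-b|$ is the bichromatic discrepancy used in learning and graphics~\cite{DGM}. Spatial scan statistics use convex functions such as Kulldorff's~\cite{Kul}. Those are considered on a square $[\xi,1-\xi]^2$ where they are Lipschitz~\cite{APV,MP}, and we take a convex Lipschitz extension from that square.

The exact linear problem takes $O(m^d)$ time~\cite{BCNP}. The best approximate bounds we know of are those of Matheny and Phillips~\cite{MP}; see Table~\ref{tab}. Their bounds for halfspaces were later improved~\cite{MP21}, but not, to our knowledge, those for rectangles. For $d\ge3$ one does better by running~\cite{BCNP} on a sample of size $\tO(1/\eps)$, once for each of the $O(\eps^{-1/2})$ linear functions used in~\cite{MP}. We list this baseline too. Here $\tO$ hides polylogarithmic factors.

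Matheny and Phillips also stated a planar lower bound of $\Omega(m+\eps^{-2})$, building on~\cite{BDT} and assuming that APSP needs cubic time. That assumption is now known to be false~\cite{AV}, but its refutation does not by itself give a faster algorithm for rectangles.

\paragraph{Our results.}
Our main result, Theorem~\ref{thm:main}, maximizes any convex $\phi$ in time
\[
O\bigl(m+\eps^{-(d-c_d)}\bigr),\qquad c_d>0 .
\]
So the exponent drops below $d$, and convex functions cost no more than linear ones. If $d=2$ and the input is not presorted, the term $m$ becomes $m\log(2+\frac1{\eps^2m})$, which is still $O(m+\eps^{-2})$. The saving is tiny (we get $c_2>2\cdot10^{-6}$), and we do not claim that it is optimal or practical.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c|c}
\hline
 & Known~\cite{MP} & Small sample and~\cite{BCNP} & \textbf{New}\\\hline
Linear, $d=2$ & $O(\eps^{-2}\log\log\frac1\eps)$ & $\tO(\eps^{-2})$ & $O(\eps^{-(2-c_2)})$\\
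Convex, $d=2$ & $O(\eps^{-2.5})$ & $\tO(\eps^{-2.5})$ & $O(\eps^{-(2-c_2)})$\\
Linear, $d\ge3$ & $O(\eps^{-(2d-2)})$ & $\tO(\eps^{-d})$ & $O(\eps^{-(d-c_d)})$\\
Convex, $d\ge3$ & $O(\eps^{-(2d-1.5)})$ & $\tO(\eps^{-(d+0.5)})$ & $O(\eps^{-(d-c_d)})$\\
General Lipschitz & $O(\eps^{-2d})$ & -- & $\tO(\eps^{-(d+1)})$\\\hline
\end{tabular}
\caption{Times for boxes with constant failure probability, omitting the term in $m$.}
\label{tab}
\end{table}

A box is described by $2d$ numbers, and no input point interacts with two opposite faces of a box around a fixed anchor. The contribution of each face therefore ignores one of the numbers. This is the shape of a hyperclique problem, and we use the new hyperclique algorithms of~\cite{ALPPW,Fis,CIMY} as a black box. Reductions in the other direction, from hypercliques to box problems, appear in~\cite{GK}. Three obstacles remain: the data may be clustered, a convex $\phi$ needs many linear functions, and the contributions are large numbers.

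Section~\ref{sec:slopes} chooses the linear functions, refining the linearization of~\cite{APV,MP} so that each is tied to a window of box sizes. Section~\ref{sec:cells} partitions the space of boxes into cells, in the spirit of~\cite{OY,Chan,BCNP}. Our quadtree version of this partition lets us show that clustered cells are either easy or rare. Section~\ref{sec:scan} scans the cells. It removes the large numbers by combining coarse estimates with a random prime, an idea taken from structured min-plus products~\cite{BGSV,CDXZ}. Section~\ref{sec:sdf} derives the results in the table.

\section{Background on Samples, Boxes and Hypercliques}

Put $D=2d$. Point sets are multisets and may have ties. Coordinates are only compared, and $\phi$ is evaluated in constant time. Range trees count the points in a box in $\tO(1)$ time and report them in $\tO(1)$ time each.

\subsection{Known Tools}

\paragraph{Sparsification.}
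An \emph{$\eps$-sample} preserves the fraction of points in every box up to $\pm\eps$. Small samples for boxes come from repeated low-discrepancy halving; see~\cite{Phi}.

\begin{lemma}\label{lem:half}
Given a set $P$ of $N$ points, in expected time $\tO(N)$ we can find $S\subseteq P$ with $|S|\le N/2$ and $\bigl||P\cap A|-2|S\cap A|\bigr|\le\log^{O(1)}N$ for all boxes $A$.
\end{lemma}
\begin{proof}
Given $N$ vectors in $\R^{N'}$ of Euclidean norm at most $1$, the walk of~\cite{ALS} finds, with probability at least $1/2$, a signed sum of maximum norm $O(\log NN')$. Its time is linear in the number of nonzero entries. Apply it to the scaled incidence vectors between the points and the nonempty dyadic boxes in rank space, repeating until the bound holds. A point lies in $O(\log^dN)$ dyadic boxes, and any box is a disjoint union of $O(\log^dN)$ of them. Keep the smaller sign class.
\end{proof}

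The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:sample}
With probability $0.95$ we can compute an $\eps$-sample of size $\tO(1/\eps)$ of $m$ points in expected time $O(m)+\tO(\eps^{-2})$. For $d=2$ the time is $O(m\log(2+\frac1{\eps^2m}))+\tO(\eps^{-1.9})$, and the first term is $O(m)$ if the points come sorted by each coordinate.
\end{lemma}

\paragraph{Weighted depth.}
Given $N$ weighted boxes in $\R^j$ with $j\ge2$ constant, a point of a given box that maximizes the total weight of the boxes containing it can be found in $\tO(N^{j/2})$ time~\cite{OY,Chan}.

\paragraph{Hypercliques.}
The following was proved by Alman, Li, Pant, Pratt and Williams~\cite{ALPPW} and by Fischer~\cite{Fis}. For $D=4$, Chan, Itakura, Ma and Yu~\cite{CIMY} obtain $\gamma=0.043$.

\begin{theorem}\label{thm:hc}
For each $D\ge4$ there is $\gamma\in(0,1]$ with the following property. Let $C_1,\dots,C_D$ be Boolean functions on $[N]^D$, given as tables, where $C_j$ does not depend on coordinate $j$. The number of tuples satisfying all of them can be computed in $O(N^{D-\gamma})$ time.
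\end{theorem}

\subsection{Kernels and Anchored Boxes}\label{sec:anchor}

Let $P$ be a colored point set, with $\chi(p)=1$ for red and $\chi(p)=-1$ for blue points. For a \emph{slope} $\theta\in[-1,1]$ put
\[
f_\theta(A)=\sum_{p\in P\cap A}(\chi(p)-\theta).
\]
A \emph{kernel} for a family of boxes is a list of its members that contains, for every slope $\theta$, a box whose value $f_\theta$ is within $D+1$ of the maximum. (This is a variant of the kernels of~\cite{AHV}.) Sections~\ref{sec:slopes}--\ref{sec:scan} compute a kernel.

\paragraph{Anchoring.}
A box either meets the median hyperplane of the first axis or lies strictly on one side of it. Recurse on both sides, and for the boxes meeting it continue with the next axis. This yields instances of total size $\tO(|P|)$. Each consists of a region, the points in it, and an \emph{anchor} $z$, and asks only about boxes in the region that contain $z$. Every box containing a point of $P$ belongs to an instance. So the kernels of the instances, together with an empty box, form a kernel for all boxes.

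Fix one instance, again called $P$, and let $n$ be the least power of $4$ above $|P|$. Number the $D$ \emph{sides} of a box, and let $\bar i$ be the side opposite $i$. Give the points strictly beyond $z$ in direction $i$ the ranks $p_i=1,2,\dots$ in order of distance, breaking ties arbitrarily. Give all other points $p_i=0$. Then
\begin{equation}\label{eq:opp}
p_i=0\quad\text{or}\quad p_{\bar i}=0\qquad\text{for every point $p$ and side $i$.}
\end{equation}
A \emph{position} $x\in\{0,\dots,n-1\}^D$ selects the points $p\le x$. Let $t(x)$ be their number and $f_\theta(x)$ their value. A value of $x_i$ is \emph{legal} if it does not separate tied points, and $x$ is legal if all its coordinates are. Legal positions select exactly the sets cut out by anchored boxes. Let $h(\theta)$ be the maximum of $f_\theta$ over legal positions. We assume that $n$ exceeds a suitable constant, and otherwise use brute force.

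\section{Slopes and Their Windows}\label{sec:slopes}

\paragraph{A reference function.}
Halve each color by Lemma~\ref{lem:half}, and recursively compute a kernel for the smaller instance with the same anchor. It will have $\tO(\sqrt n)$ boxes. Let $h_0(\theta)$ be the largest value of $f_\theta$ among these boxes, evaluated on $P$. Then $h_0$ is convex and piecewise linear, and
\[
h_0\le h\le h_0+\Delta\qquad\text{for a known $\Delta=\log^{O(1)}n$ with $\Delta\ge D$.}
\]
For a tolerance $\beta\ge0$, the \emph{window} of a slope $\theta$ is the nonempty interval
\[
W_\beta(\theta)=\{t\in[0,n]:\ h_0(\theta')\ge h_0(\theta)-(\theta'-\theta)t-\beta\ \text{ for all }\theta'\in[-1,1]\}.
\]
Windows have three properties.
\begin{itemize}
\item[(W1)] If $x$ is legal and $f_\theta(x)\ge h_0(\theta)+\Delta-\beta$, then $t(x)\in W_\beta(\theta)$. Indeed, $h_0(\theta')+\Delta\ge f_{\theta'}(x)=f_\theta(x)-(\theta'-\theta)t(x)$.
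\item[(W2)] If $t\in W_\beta(\theta)$ and $t'\in W_\beta(\theta')$, then $(\theta'-\theta)(t'-t)\le2\beta$. This is the sum of two defining inequalities.
\item[(W3)] Both ends of $W_\beta(\theta)$ are nonincreasing in $\theta$. To see this, write $\theta'=\theta\pm\eta$. By convexity each resulting bound on $t$ is nonincreasing in $\theta$. As $\theta$ grows, upper bounds are gained and lower bounds are lost.
\end{itemize}
For an interval $J$ of slopes, let $W_\beta(J)$ be the smallest interval containing all their windows. By (W3) it can be computed from the ends of $J$ in $\tO(\sqrt n)$ time.

\begin{lemma}\label{lem:pack}
Suppose that slope intervals $J_1<\dots<J_M$ are at pairwise distance at least $8\beta/\mu$, and that all $W_\beta(J_a)$ are longer than $\mu$ and meet one interval of length $\ell$. Then $M=O(1+\ell/\mu)$.
\end{lemma}
\begin{proof}
By (W2), $\max W_\beta(J_{a+1})\le\min W_\beta(J_a)+\mu/4$. So the right ends drop by at least $3\mu/4$ at each step. The second one exceeds the common interval by at most $\mu/4$, and the last one is not below it.
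\end{proof}

\paragraph{Choosing the slopes.}
Write $W=W_{2\Delta}$. Starting from $[-1,0]$ and $[0,1]$, halve an interval $J$ as long as $|J|\cdot|W(J)|>1$. Call the final intervals \emph{leaves}. A leaf $J$ has \emph{class} $\omega=1/|J|\le n$, and $|W(J)|\le\omega$. Let $\theta_J$ be its left end.

\begin{lemma}\label{lem:leaves}
(i) An interval of length $\ell$ meets $W(J)$ for $\tO(1+\ell/\omega)$ leaves of class $\omega$. Hence class $\omega$ has at most $\min\{2\omega,\tO(n/\omega)\}$ leaves, there are $\tO(\sqrt n)$ leaves in all, and $\sum_J|W(J)|=\tO(n)$.

(ii) If $x_J$ is legal and $f_{\theta_J}(x_J)\ge h(\theta_J)-D$ for each leaf $J$, then the $x_J$ form a kernel.
\end{lemma}
\begin{proof}
(i) For $\omega\ge2$, the window of the parent of $J$ contains $W(J)$ and is longer than $\omega/2$. Keep every $O(\Delta)$-th of the leaves in question, and apply Lemma~\ref{lem:pack} to their parents with $\mu=\omega/2$.

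(ii) Let $\theta\in J$, and let $x$ attain $h(\theta)$. By (W1), both $t(x)$ and $t(x_J)$ lie in $W(J)$. From $f_{\theta_J}(x_J)\ge f_{\theta_J}(x)-D$ we get $f_\theta(x_J)\ge f_\theta(x)-D-|J|\cdot|W(J)|$.
\end{proof}

\section{Cells}\label{sec:cells}

Fix a power of four $k\le n^{1/100}$, and put $s=\sqrt{nk}$ and $g=n/s=s/k$. Note that $g^D=n^d/k^d$.

\subsection{A Quadtree Partition}

An interval $I$ on side $i$ \emph{cuts} a point $p$ if $\min I<p_i\le\max I$. It cuts fewer than $|I|$ points. A \emph{square} is a pair of dyadic intervals of equal length on two different sides. It is \emph{crowded} if more than $k$ points are cut by both intervals. Subsquares of uncrowded squares are uncrowded. By~\eqref{eq:opp}, a square on opposite sides is never crowded.

A product $Q=I_1\times\dots\times I_D$ of dyadic intervals with lengths $\lambda_i\le s$ is a \emph{cell} if the following hold for every side $i$.
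\begin{itemize}
\item[(C1)] For each $j\ne i$ with $\lambda_j\le\lambda_i$, the square of length $\lambda_i$ containing $I_i\times I_j$ is uncrowded.
\item[(C2)] If $\lambda_i<s$, then for some $j\ne i$ with $\lambda_j\le\lambda_i$, the square of length $2\lambda_i$ containing $I_i\times I_j$ is crowded. We call $j$ a \emph{witness} of $i$.
\end{itemize}
For any $x\in Q$, these conditions together say that each $\lambda_i$ is the largest dyadic length, up to $s$, at which no square around any $(x_i,x_j)$ is crowded. So every position lies in exactly one cell. By (C1), any two intervals of a cell cut at most $k$ common points.

\subsection{Maximizing inside a Cell}

We first show how to optimize a single side quickly.

\begin{lemma}\label{lem:oracle}
After $\tO(n^{d-1/6}k^d)$ preprocessing time, the following query takes $\tO(1)$ time. Given $x$, $\theta$, a side $i$ and an interval $I$ of length at most $s$, find the legal value in $I$ that maximizes $f_\theta$ when substituted for $x_i$.
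\end{lemma}
\begin{proof}
It suffices to treat dyadic $I$, of length $\lambda$ say. As $x_i$ moves from $\min I$ to $\xi\in I$, the red and blue counts grow by a vector in $\{0,\dots,\lambda\}^2$. By~\eqref{eq:opp}, this vector depends on the rest of $x$ only through the ranks of the $x_j$, $j\ne i,\bar i$, among the points cut by $I$. That gives at most $\lambda^{D-2}$ cases. In each case store the convex hull of the vectors over all legal $\xi$. As a lattice polygon it has $O(\lambda^{2/3})$ vertices~\cite{Jar}, and it is obtained by translating and merging the hulls for the two halves of $I$. The total time is $\tO(ns^{D-7/3})$. Queries use binary search.
\end{proof}

Let $x^-$ and $x^+$ be the lowest and highest positions of a cell $Q$. A point $p\le x^+$ is \emph{shared} if at least two intervals of $Q$ cut it. There are at most $D^2k/2$ shared points. Let $\psi_i(\xi)$ be the change in $f_\theta(x^-)$ when coordinate $i$ is replaced by $\xi$. For $x\in Q$,
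\begin{equation}\label{eq:split}
f_\theta(x)=f_\theta(x^-)+\sum_i\psi_i(x_i)+\sum_{\text{shared }p\le x}(\chi(p)-\theta).
\end{equation}
Let $E(Q,\theta)$ be the maximum over legal $x\in Q$ when the last sum is omitted. It takes $\tO(1)$ time to compute, and it is within $e:=D^2k$ of the true maximum on $Q$. Cells without a legal position are ignored.

Let $G(Q)$ be the graph on the sides in which $i$ and $j$ are adjacent if $I_i$ and $I_j$ cut a common shared point. Call $Q$ \emph{easy} if two vertices can be deleted from $G(Q)$ in turn, each having degree at most one when deleted. Otherwise $Q$ is \emph{hard}.

\begin{lemma}\label{lem:local}
We can maximize $f_\theta$ over the legal positions of a cell in $\tO(k^D)$ time, and of an easy cell in $\tO(k^{d-1})$ time.
\end{lemma}
\begin{proof}
The shared points divide each $I_i$ into $O(k)$ \emph{pieces}. In each piece keep the legal value maximizing $\psi_i$. Trying all combinations gives the first bound.

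Suppose that side $v$ has the single neighbor $u$. Sweep over the pieces of $u$, maintaining the terms of~\eqref{eq:split} that involve $x_v$ in a segment tree with suffix additions and maxima. In $\tO(k)$ time this gives the best $x_v$ for each piece of $u$, and we add its value to $\psi_u$. An isolated side is optimized alone. After two such eliminations, what remains is weighted depth for $O(k)$ boxes in dimension $D-2$.
\end{proof}

\subsection{Counting Cells and Slopes Together}

A product of intervals is \emph{active} for a leaf $J$ if $[t(x^-),t(x^+)]$ meets $W(J)$. Let $\nu_i<\lambda_i$ be the number of points $p\le x^+$ cut by $I_i$, and call a side with largest $\nu_i$ \emph{heaviest}. We use two observations:
\begin{itemize}
\item $t(x^+)-t(x^-)\le\sum_i\nu_i$.
\item If $I_i$ is replaced by a disjoint interval to its right, then $t(x^+)$ grows by at least the new value of $\nu_i$.
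\end{itemize}

\begin{lemma}\label{lem:inc}
Consider $N$ cells with the same lengths and the same heaviest side $i$. Suppose that they have $N_i$ distinct projections when $I_i$ is dropped. Then they form $\tO(N+\sqrt{NN_i\lambda_i})$ active pairs with leaves.
\end{lemma}
\begin{proof}
Group the cells by the power of two $\ell\le\lambda_i$ with $\ell/2<\nu_i\le\ell$, taking $\ell=0$ if $\nu_i=0$. By Lemma~\ref{lem:leaves}, a group forms $\tO(N(1+\ell/\omega))$ active pairs with class $\omega$. This suffices if $\omega\ge\ell$.

If $\omega<\ell$, fix a leaf and a projection. The values $t(x^+)$ of the active cells lie in an interval of length $(D+1)\ell$ and are more than $\ell/2$ apart. So there are also only $O(N_i\omega)$ pairs. Take the geometric mean of the two bounds.
\end{proof}

Put $\rho_i=s/\lambda_i$. Once the lengths are fixed, an interval $I_v$ can be specified in three ways.
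\begin{itemize}
\item[(S1)] Directly, with $g\rho_v$ choices.
\item[(S2)] From $I_u$, where $u$ is a witness of $v$, with $O(\lambda_v/k)=O(g/\rho_v)$ choices. Indeed, an interval of length $2\lambda_v$ belongs to at most $2\lambda_v/k$ crowded squares with a given other side.
\item[(S3)] From $I_u$, where $u$ is a neighbor of $v$ in $G(Q)$, with at most $\lambda_u=gk/\rho_u$ choices. We name a point cut by both.
\end{itemize}

\begin{lemma}\label{lem:count}
There are $\tO(g^D)$ cells, and they can be listed in that time. They form $\tO(g^D\sqrt k)$ active pairs. For any $H\ge1$, the hard cells with $\max_j\rho_j>H$ form $\tO(g^Dk^2/\sqrt H)$ active pairs.
\end{lemma}
\begin{proof}
Among the sides of a cell with $\rho>1$, choose a maximal matching of sides that have equal length and are witnesses of each other. Call its edges \emph{couples}, and call the unmatched sides with $\rho>1$ \emph{singles}. Being a witness is symmetric for equal lengths, so a witness of a single is either shorter or in a couple. Group the cells by their lengths, couples, witnesses, heaviest side $i$ and graph $G(Q)$. There are $\tO(1)$ groups; fix one.

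Specify each couple by (S1) and (S2), with $O(g^2)$ choices. Then specify the singles by (S2) in order of increasing length, and the remaining sides by (S1). This gives $N=O(g^D)$. To list the cells, tabulate the crowded squares, generate these candidates, and test (C1) and (C2).

Next write $NN_i\lambda_i=k\Pi$, where $\Pi=N\cdot N_i\cdot g/\rho_i$. We bound $\Pi$ by a product with two factors for each side: its number of choices in the cell, and its number of choices in the projection. For side $i$ the second factor is $g/\rho_i$ instead.
\begin{itemize}
\item A side with $\rho=1$ contributes $g^2$.
\item A single $v$ contributes at most $O(g/\rho_v)\cdot g\rho_v=O(g^2)$.
\item A couple avoiding $i$ contributes $O(g^4)$.
\item A couple containing $i$ contributes $O(g^2)\cdot g\rho_i\cdot g/\rho_i=O(g^4)$.
\end{itemize}
So $\Pi=O(g^{2D})$, and Lemma~\ref{lem:inc} gives the second claim.

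Now let the cells be hard, with $\rho=\max_j\rho_j>H$. A shortest side has a witness of the same length, so some couple $\{a,a'\}$ has $\rho_a=\rho$. Name its sides so that $a'\ne i$. We specify this couple first, and then one or two further sides by (S3). If such a side was in a couple and its mate is left over, the mate becomes a single with that side as witness. All other contributions are bounded as before.

\emph{Case 1: some $u\in\{a,a'\}\setminus\{i\}$ has a neighbor $v\notin\{a,a'\}$.} Specify $v$ from $u$. Its first factor is $gk/\rho$. Its second factor is $gk/\rho$ if $v\ne i$, and at most $g$ if $v=i$.

\emph{Case 2: otherwise.} Then $a'$ has degree at most one. Since the cell is hard, all degrees are at least two once $a'$ is deleted. So $a$ has a neighbor $v\ne a'$, which forces $a=i$, and $v$ has a neighbor $w\notin\{a,a'\}$. In the cell, specify $v$ from $a$ and $w$ from $v$. In the projection, specify $v$ directly and $w$ from $v$. Together $v$ and $w$ contribute
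\[
(gk/\rho)\cdot g\rho_v\cdot(gk/\rho_v)^2\le g^4k^3/\rho .
\]
In both cases $N=O(g^Dk^2/\rho)$ and $\Pi=O(g^{2D}k^3/\rho)$. Apply Lemma~\ref{lem:inc}.
\end{proof}

Taking $k=1$ and solving every active pair already gives a kernel in $\tO(n^d)$ time. The next section goes below this.

\section{Scanning the Cells}\label{sec:scan}

Take $\gamma$ from Theorem~\ref{thm:hc}. Choose a power of four $k=\Theta(n^{\gamma/(150D^3)})$ and a power of two $T=\Theta(n^{1/5})$, and put
\[
H=k^{3D},\qquad K=H^{2D},\qquad L=K^3,\qquad U=k^{2D^2}.
\]
Then $K^5=O(n^{1/20})$ and $k^{3D^3}=O(T^\gamma)$. A cell is \emph{regular} if all $\rho_i\le H$. A leaf is \emph{long} if its class is at least $Ts$, and \emph{short} otherwise. An active pair $(Q,J)$ is \emph{promising} if $E(Q,\theta_J)\ge h_0(\theta_J)-e$.

The algorithm has three steps, and keeps for each leaf $J$ the best position found for $\theta_J$.
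\begin{enumerate}
\item Solve every promising pair with an easy cell, by Lemma~\ref{lem:local}.
\item Solve every promising pair with a hard cell, by Lemma~\ref{lem:local}, unless the cell is regular and the leaf is long.
\item For each long leaf, search all regular cells as in Section~\ref{sec:long}.
\end{enumerate}
By (W1), the cell containing a maximizer for $\theta_J$ forms a promising pair with $J$. So one of the steps covers it.

\subsection{Short Leaves and Irregular Cells}

\begin{lemma}\label{lem:few}
Step 2 solves $\tO(g^D/k^D)$ pairs.
\end{lemma}
\begin{proof}
For irregular cells use Lemma~\ref{lem:count}, noting that $k^2/\sqrt H\le k^{-D}$. For regular cells fix the lengths, so that each interval has at most $gH$ choices. Call side $j$ \emph{thick} if $\nu_j\ge s/K$, and \emph{thin} otherwise.

\emph{Cells without two opposite thick sides.} Such a cell has at least $d\ge2$ thin sides. A hard cell has at most one isolated side, so some thin side $j$ has a neighbor $v$. Fix all intervals except $I_v$, and move $I_v$ to the right. Then $\nu_j$ never decreases, and it increases whenever we arrive at an $I_v$ for which $j$ and $v$ are adjacent. This leaves at most $s/K$ choices of $I_v$. Lemma~\ref{lem:inc}, with $N\le(gH)^{D-1}s/K$ and $N_i\le(gH)^{D-1}$, gives $\tO(g^DH^{D-1}k/\sqrt K)=\tO(g^Dk/H)$ active pairs.

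\emph{Cells with thick sides $i$ and $\bar i$.} Fix the other $D-2$ intervals, which we call the \emph{cross-section}. By~\eqref{eq:opp}, whether $I_i$ is thick does not depend on $I_{\bar i}$, and conversely. Given $J$ and $I_i$, the values $t(x^+)$ for different thick $I_{\bar i}$ are at least $s/K$ apart. So the number of thick $I_{\bar i}$ giving an active cell is
\begin{equation}\label{eq:partner}
O\bigl(K(1+|W(J)|/s)\bigr).
\end{equation}
Put $\beta=3Ds$, and call $J$ \emph{flat} if $|W_\beta(\theta_J)|>n/L$.

Suppose that $J$ is not flat. Write $f=f_{\theta_J}$ and $h_0=h_0(\theta_J)$. Two promising cells with this cross-section contain legal positions $x$ and $x'$ of value at least $h_0-2e$. Let $y$, $y'$ and $y''$ be obtained from $x$ by copying from $x'$ coordinate $i$, coordinate $\bar i$, and both, respectively. All three are legal. Since $y''$ and $x'$ differ only within the cross-section, $f(y'')\ge f(x')-2Ds$. By~\eqref{eq:opp}, $f(y)+f(y')=f(x)+f(y'')$. As $f(y')\le h_0+\Delta$, we obtain
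\[
f(y)\ge h_0-4e-2Ds-\Delta\ge h_0+\Delta-\beta .
\]
Hence $|t(x)-t(y)|\le n/L$ by (W1). Each thick interval strictly between $x_i$ and $x'_i$ adds at least $s/K$ points to this difference, except that the fewer than $Ds$ points cut by the cross-section may be missing. So only $O(K(n/L+s)/s)=O(gK/L)$ thick intervals $I_i$ occur in promising pairs with $J$. Multiply by~\eqref{eq:partner}, and sum over leaves using Lemma~\ref{lem:leaves} and over the $(gH)^{D-2}$ cross-sections. The total is
\[
\tO\bigl((gH)^{D-2}\,gK^2\sqrt n/L\bigr)=\tO\bigl(g^DH^{D-2}\sqrt k/K\bigr)=\tO(g^D/H).
\]

It remains to treat flat short leaves. By Lemma~\ref{lem:pack} with $\mu=n/L$, the slopes $\theta_J$ of flat leaves lie in $O(L)$ intervals of length $O(sL/n)$. So class $\omega$ has $O(L+L^2s\omega/n)$ flat leaves. It also has only $\tO(n/\omega)$ leaves, so there are $\tO(L\sqrt s)$ flat leaves in all. For a short leaf, \eqref{eq:partner} is $O(KT)$. Since $T\sqrt s/g=O(kn^{-1/20})$, the number of pairs is
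\[
\tO\bigl((gH)^{D-1}KT\cdot L\sqrt s\bigr)=\tO\bigl(g^DH^{D-1}kK^4n^{-1/20}\bigr)=\tO(g^D/H).\qedhere
\]
\end{proof}

\subsection{Long Leaves via Hypercliques}\label{sec:long}

\begin{lemma}\label{lem:long}
In expected time $\tO(g^D)$ we can find a legal position of value at least $h(\theta_J)-D$ for every long leaf $J$ that has a maximizer in a regular cell.
\end{lemma}
\begin{proof}
A \emph{block} is a product of dyadic intervals of length $Ts$. There are $(g/T)^D$ blocks. In each, $t$ varies by at most $DTs$, so by Lemma~\ref{lem:leaves} a block is active for $\tO(1)$ long leaves. Fix a block, a long leaf for which it is active, its slope $\theta$, and lengths with all $\rho_i\le H$. Each $I_i$ now has at most $TH$ choices. Call a function of $Q=\prod_jI_j$ \emph{$i$-local} if it does not depend on $I_{\bar i}$. Conditions (C1) and (C2) for side $i$ are $i$-local.

\emph{Splitting the value into local terms.} Let $P_{ij}$ be the set of points cut by both $I_i$ and $I_j$. It is empty for $j=\bar i$. The \emph{pattern} $\sigma$ of a position $x$ in a cell consists of the numbers $\sigma_{ij}=|\{p\in P_{ij}:p_i\le x_i\}|\le k$ for $i\neq j$. There are $O(k^{D^2})$ patterns. A pattern confines each $x_i$ to an $i$-local subinterval $I_i^\sigma$, and it determines which shared points are selected.

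Assign each shared point to the first side that cuts it. Let $\zeta_i$ be the total value of the selected shared points assigned to $i$. By~\eqref{eq:opp}, $\zeta_i$ and $\psi_i$ are $i$-local. Also $f_\theta(x^-)=\sum_iF_i$ with $F_i$ being $i$-local: let $F_1$ collect the points with $p_{\bar1}=0$, let $F_{\bar1}$ collect the rest, and let the other $F_i$ be zero. With maxima taken over legal values, put
\[
E_i=F_i+\max_{I_i}\psi_i,\qquad Y_i=F_i+\zeta_i+\max_{I_i^\sigma}\psi_i,\qquad Z=\sum_i\lfloor Y_i\rfloor .
\]
Then $\sum_iE_i=E(Q,\theta)$. By~\eqref{eq:split}, $\sum_iY_i$ is the best value in $Q$ with pattern $\sigma$.

Call $(Q,\sigma)$ \emph{good} if $Q$ is a cell and $Y_i\ge E_i-2e$ for all $i$. Note that $Y_i\le E_i+|\zeta_i|$ and $\sum_i|\zeta_i|\le e$. So the best pattern of a cell is good, and every good pair has
\begin{equation}\label{eq:near}
|Z-E(Q,\theta)|\le3De .
\end{equation}
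For each of the $\tO(1)$ integers $Z_0\in(h_0(\theta)-D,\,h_0(\theta)+\Delta]$, we now count the good pairs with $Z=Z_0$.

\emph{Counting modulo a prime.} Pick a random prime $q\in[U,2U]$. Fix $\sigma$, and fix residues of the $\lfloor Y_i\rfloor$ that sum to $Z_0$ modulo $q$. The products $Q$ that are good and have these residues are those satisfying $D$ conditions, of which the $i$-th is $i$-local. Each table entry takes $\tO(k)$ time, since we may reject as soon as some $|P_{ij}|>k$. So Theorem~\ref{thm:hc} counts these products. Over all blocks, leaves, lengths, targets, patterns and residues, the time is
\[
\tO\bigl((g/T)^D\,k^{D^2+1}U^{D-1}(TH)^{D-\gamma}\bigr)=\tO\bigl(g^Dk^{3D^3}T^{-\gamma}\bigr)=\tO(g^D).
\]

\emph{Removing false positives.} Compute $E(Q,\theta)$ for each regular cell of the block. Call $Q$ \emph{suspect} if some integer $Z'\ne Z_0$ within $3De$ of $E(Q,\theta)$ is congruent to $Z_0$. By~\eqref{eq:near}, every good pair with $Z\equiv Z_0$ and $Z\ne Z_0$ has a suspect cell. There are $O(k)$ candidates $Z'$, and each $Z'-Z_0$ has $O(\log n)$ prime factors. So a cell is suspect with probability $\tO(k/U)$. Evaluate all patterns of the suspect cells and subtract the false positives. Each cell is examined $\tO(1)$ times, so the expected time is $\tO(g^D+g^Dk^{D^2+2}/U)=\tO(g^D)$.

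\emph{Finding the position.} For each long leaf, take the largest $Z_0$ with a positive count in some block, and search that one block for a pair attaining it. There are $\tO(g/T)$ long leaves, so this takes $\tO((g/T)\,k^{D^2+1}(TH)^D)=\tO(g^D)$ time. If a maximizer lies in a regular cell, then its block is active and its pair is good, with $h(\theta)-D<Z\le h(\theta)$. This $Z$ is among the targets, and the position found has value at least $Z$.
\end{proof}

\subsection{Putting the Steps Together}

Listing the cells, their graphs and the promising pairs takes $\tO(g^Dk)$ time. Step 1 takes $\tO(g^D\sqrt k\cdot k^{d-1})=\tO(n^d/\sqrt k)$ time. Steps 2 and 3 take $\tO(g^D)$ expected time by Lemmas~\ref{lem:few} and~\ref{lem:long}. Step 1 dominates these, as well as the construction of the leaves and the preprocessing of Lemma~\ref{lem:oracle}.

By Lemma~\ref{lem:leaves}, the output is a kernel of size $\tO(\sqrt n)$. The recursive call that produced $h_0$ has half as many points, so the costs form a geometric series. Finally we sum over the anchored instances. Since $\sqrt k=\Theta(n^{\gamma/(2400d^3)})$, the choice
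\[
c_d=\frac{\gamma}{2500\,d^3}
\]
leaves room to absorb all logarithmic factors, here and in Section~\ref{sec:sdf}.

\begin{theorem}\label{thm:kernel}
For $N$ colored points in $\R^d$, a kernel for all boxes, of size $\tO(N)$, can be computed in expected time $\tO(N^{d-\gamma/(2400d^3)})=O(N^{d-c_d})$. Without Theorem~\ref{thm:hc}, it can be computed in expected time $\tO(N^d)$.
\end{theorem}

Repeat every point $D+2$ times and take $\theta=0$. All values are then multiples of $D+2$, so the kernel contains an optimal box.

\begin{corollary}
For $m$ points in $\R^d$ with weights $\pm1$, a box of maximum weight can be found exactly in expected time $O(m^{d-c_d})$.
\end{corollary}

\section{Statistical Discrepancy Functions}\label{sec:sdf}

\paragraph{Convex functions.}
One kernel serves all convex functions at once. Let $\eps'=\eps/(C\tau)$ for a large constant $C$. Take $\eps'$-samples $S_R$ of $R$ and $S_B$ of $B$ by Lemma~\ref{lem:sample}. Replicate each if necessary so that it has at least $1/\eps'$ points. Scores on the samples differ from true scores by at most $2\tau\eps'$. Compute a kernel for $S_R\cup S_B$, and another with the colors exchanged. Add an empty box and a box containing everything, and return the candidate with the best score on the samples.

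To see that this is correct, let $A^*$ be optimal. Since $\phi$ extends to a convex $\tau$-Lipschitz function on $\R^2$, it has a subgradient $(\alpha_R,\alpha_B)$ of norm at most $\tau$ at the sample fractions of $A^*$. The corresponding linear function gives weight $\alpha_R/|S_R|$ to red points and $\alpha_B/|S_B|$ to blue points.

If these weights do not have opposite signs, then the empty or the full box maximizes the linear function. Otherwise it equals $cf_\theta$ for one of the two colorings, with $\theta\in[-1,1]$ and $0<c\le\tau\eps'$. Either way, some candidate has linear value at least that of $A^*$ minus $(D+1)\tau\eps'$. By convexity the same holds for its sample score. The total error is at most $(D+5)\tau\eps'\le\eps$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ be constant, and let $\phi$ be convex and $\tau$-Lipschitz on $[0,1]^2$ for a constant $\tau$. With probability at least $0.9$, we can find a box $\hat A_\eps$ with $\Phi(\hat A_\eps)\ge\max_A\Phi(A)-\eps$ in expected time
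\[
O\bigl(m+\eps^{-(d-c_d)}\bigr).
\]
If $d=2$ and the points are not presorted by each coordinate, the term $m$ is replaced by $m\log(2+\frac1{\eps^2m})$. Without Theorem~\ref{thm:hc}, the time is $O(m)+\tO(\eps^{-d})$.
\end{theorem}

For failure probability $\delta$, run the algorithm $O(\log\frac1\delta)$ times and score each output on $X$.

\paragraph{General functions.}
Without convexity we enumerate all attainable pairs of counts on the samples. (For planar rectangles with prescribed color counts, see~\cite{CH}.) Take $k=1$. Each of the $\tO(n^d)$ cells splits into $O(1)$ products of pieces, on which the selected shared points are fixed. As in~\eqref{eq:split}, the pairs of red and blue counts attained on such a product form a translate of a sum of $D$ subsets of $\{0,\dots,s\}^2$. The FFT computes this sum in $\tO(s^2)=\tO(n)$ time. We evaluate $\phi$ on all of it, and recover a box by searching the best product in $\tO(s^D)=\tO(n^d)$ time.

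\begin{theorem}
For any $\tau$-Lipschitz $\phi$ with $\tau$ constant, a box $\hat A_\eps$ can be found with probability at least $0.9$ in expected time $O(m)+\tO(\eps^{-(d+1)})$.
\end{theorem}

\paragraph{Conditional lower bounds.}
Backurs, Dikkala and Tzamos~\cite{BDT} note that for weights $\pm1$, combinatorial algorithms need $m^{d-o(1)}$ time unless clique detection has faster combinatorial algorithms. This exact problem is the case $\phi=(|R|r-|B|b)/m$ and $\eps=1/(2m)$. Under that hypothesis, our $\tO(\eps^{-d})$ bound has the best combinatorial exponent for convex functions, and some algebraic tool is needed to go below it. The true exponent remains open, as does whether non-convex functions can be handled with exponent $d$.

\appendix
\section{Constructing the Sample}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
It suffices to achieve error $O(\eps)$. A random sample of size $O(\eps^{-2})$ is an $\eps$-sample with probability $0.99$~\cite{LLS}, so we may assume $m=O(\eps^{-2})$. Apply Lemma~\ref{lem:half} repeatedly, stopping at a suitable size $\tO(1/\eps)$. The errors form a geometric series with sum $O(\eps)$, and the time is $\tO(m)$. This proves the general bound, and the planar bound when $m\le\eps^{-1.9}$.

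Now let $d=2$ and $m>\eps^{-1.9}$. We first perform $O(\log\log\frac1\eps)$ cheaper halving rounds, after which the procedure above takes only $O(m)$ time. As in the appendix of~\cite{MP}, these rounds sample within the parts of a spatial partition. Put $\kappa=2+1/(\eps^2m)$.

In round $j\ge0$ there are $m_j=\Theta(m/2^j)$ points. Let $b=\lceil C8^j\kappa\rceil^2$ for a large constant $C$. Split the points evenly into $b$ vertical slabs, and split each slab evenly into $b$ parts by height. This takes $O(m_j\log b)$ time by median finding, or $O(m_j)$ time from sorted lists. Pair up the points within each part, discard the at most $b^2$ leftovers, and keep a random point of each pair.

Only pairs in parts crossed by the boundary of a rectangle affect its error. These parts lie among two slabs and two parts of every other slab. They hold $u=O(m_j/b)$ pairs, and there are $b^{O(1)}$ possibilities for this set of parts. Fix one such set. The largest imbalance of its pairs over all rectangles has expectation $O(\sqrt u)$, by the chaining bound for constant VC-dimension. It changes by at most $2$ when one choice is flipped. The bounded differences inequality (see~\cite{DL} for both tools) and a union bound show that, with probability $1-1/b$, every imbalance is $O(\sqrt{u\log b})$.

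So the round changes the fraction in any rectangle by
\[
O\Bigl(\sqrt{\frac{\log b}{b\,m_j}}+\frac{b^2}{m_j}\Bigr)=O(\eps2^{-j})+\tO(\eps^{1.5}),
\]
using $\log b=O(\sqrt b)$, $\kappa m\ge\eps^{-2}$ and $\kappa\le2+\eps^{-0.1}$. These errors sum to $O(\eps)$, and the failure probabilities sum to less than $0.01$. The total time is $\sum_jO(m2^{-j}(j+\log\kappa))=O(m\log\kappa)$. It is $O(m)$ from sorted lists, and also whenever the initial random sample was taken, since then $\kappa\le3$.
\end{proof}

\end{document}
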